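\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TQ}{\mathcal{T}_{\mathcal{QSL}}}

\begin{document}

\title{Optimal bounds on the relativistic quantum speed limit time in dephasing noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the motion of a detector can change the quantum speed limit time (QSLT) of the spin of a massive particle under dephasing noise. The result covers every spin, every rapidity and every wavepacket of finite mean energy. It is a two-sided bound with optimal constants, and the constants depend on the wavepacket only through the invariant mass $M$ of its mean four-momentum. A spin-$1/2$ particle of mass $m$ keeps at least the fraction $2m^{2}/M^{2}-1$ of its QSLT in every inertial frame. The same argument gives the exact supremum of the entropy that a boost can create in such a spin. For wavepackets that are isotropic about their average momentum $\mathbf{k}$, no boost can erase the spin polarization if $|\mathbf{k}|\leq 3m/2$, and Gaussian wavepackets show that this constant is optimal. At the critical rapidity found numerically in earlier work, the QSLT is exactly zero. The decrease of the QSLT corresponds to a slower evolution.
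\end{abstract}

\maketitle

\section{Introduction}

A Lorentz boost turns the spin of a massive particle through an angle that depends on its momentum. The entropy and the entanglement of spins therefore depend on the observer \cite{Peres,Gingrich}. The size of this effect has mostly been studied for particular families of wavepackets. Gaussian and related profiles have been treated by expansion in the width or by numerical integration \cite{Peres,Landulfo,Chatterjee,Mukherjee}. States with two momentum components show that a boost of finite rapidity can remove the polarization entirely \cite{Jordan,Palge}. Recently, Churilov characterized the qubit channels produced by symmetric transverse momenta with a fixed Wigner angle \cite{Churilov}. Hance and Campos Delgado diagonalized the boost channel of an azimuthally symmetric wavepacket for any spin, in terms of averages of the Wigner angle \cite{Hance}. These works do not determine the largest effect that a wavepacket of a given spread can produce.

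The same question arises for the quantum speed limit time (QSLT), a lower bound on the duration of an evolution. The bounds for isolated systems \cite{Mandelstam,Margolus} have been extended to open systems \cite{Taddei,Campo,Deffner} and to mixed initial states \cite{Zhang,Campaioli}. Khan and Khan \cite{Khan} applied the relative purity bound of Ref.~\cite{Zhang} to a dephasing spin-$1/2$ particle in a Gaussian wavepacket, seen by a detector moving along the average momentum. They expressed the effect of the motion through one integral, which they evaluated numerically. They found a monotonic decrease of the QSLT at small average momentum. At large average momentum they found a critical rapidity with a small but nonzero minimum. Other relativistic studies of the QSLT concern accelerated observers \cite{KhanJan}, electrons in a magnetic field \cite{Villamizar} and corrections to oscillator dynamics \cite{Wani}.

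In this paper we treat all wavepackets and all spins $s$ at once. We show that a boost of rapidity $\alpha$ multiplies the QSLT by a factor between $\kappa$ and $1$, where
\begin{equation}
\kappa=\cos\left(\min\left\{4s\beta,\frac{\pi}{2}\right\}\right),\qquad
\tan\frac{\beta}{2}=\tanh\frac{\alpha}{4}\,\sqrt{\frac{M-m}{M+m}}.
\label{kappa}
\end{equation}
Here $m$ is the mass of the particle and $M$ is the invariant mass of its mean four-momentum. Neither constant can be improved. The proof rests on a sharp inequality for the spread of the Wigner rotations in an arbitrary wavepacket. We then determine when the critical rapidity of Ref.~\cite{Khan} exists. It is unique, the QSLT vanishes there, and the boundary between small and large average momentum is exactly $3m/2$.

\section{Theoretical model}

We set $\hbar$, the speed of light and $m$ equal to one. The noise acts on the canonical spin in the frame of the detector. Let $\Pi$ be the map that deletes the off-diagonal elements of a matrix in the $J_{z}$ basis. In the interaction picture the spin state evolves as
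\begin{equation}
\rho_{t}=\Pi\rho_{0}+p_{t}(1-\Pi)\rho_{0},
\label{noise}
\end{equation}
where $p_{t}\in(0,1]$ is continuously differentiable and $p_{0}=1$. For $s=1/2$ this includes the Ohmic-like reservoirs of Ref.~\cite{Khan}, in both the Markovian and the non-Markovian regime. For higher spin it describes uniform dephasing.

In the laboratory the particle is prepared in the product of a spin state $\rho$ and a normalized wavepacket $f(\mathbf{q})$. Angular brackets denote averages over $|f|^{2}d^{3}q$, and $E=\sqrt{1+|\mathbf{q}|^{2}}$. We assume only that $\av{E}$ is finite, and define
\begin{equation}
M^{2}=\av{E}^{2}-|\av{\mathbf{q}}|^{2}.
\end{equation}
Thus $M$ is the mean energy in the frame where the mean momentum vanishes. It is Lorentz invariant, and it equals one for a sharp momentum.

The detector moves with rapidity $\alpha>0$ along a unit vector $\mathbf{e}$. (Ref.~\cite{Khan} uses the opposite sign for $\alpha$.) Write $\mathbf{q}=x\mathbf{e}+\mathbf{y}$ with $\mathbf{y}\perp\mathbf{e}$, and let $C=\cosh(\alpha/2)$ and $S=\sinh(\alpha/2)$. The standard Wigner matrix \cite{Halpern,Peres,Landulfo} is
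\begin{equation}
D(u)=u_{0}-i(\mathbf{e}\times\mathbf{u}_{\perp})\cdot\boldsymbol{\sigma},\qquad
u=(u_{0},\mathbf{u}_{\perp})=\frac{\big(C(E+1)-Sx,\;S\mathbf{y}\big)}{\sqrt{[C(E+1)-Sx]^{2}+S^{2}|\mathbf{y}|^{2}}}.
\label{wigner}
\end{equation}
Here $u$ is a Euclidean unit vector with three components. We write $u_{0}=\cos\vartheta$, so that $2\vartheta$ is the Wigner angle. If $U(\mathbf{q})$ is the spin-$s$ representative of $D(u(\mathbf{q}))$, the initial state in the frame of the detector is
\begin{equation}
\rho_{0}=\Phi\rho=\av{U\rho\,U^{\dagger}}.
\end{equation}

For the evolution from $\tau$ to $\tau+\Delta\tau$, the QSLT of Ref.~\cite{Zhang} is
\begin{equation}
\TQ=\max\left\{\frac{1}{\overline{\sum_{j}\lambda_{j}\mu_{j}}},\;\frac{1}{\overline{\|\dot\rho_{t}\|}}\right\}
\left|\tr(\rho_{\tau+\Delta\tau}\rho_{\tau})-\tr\rho_{\tau}^{2}\right|.
\label{zhang}
\end{equation}
The $\lambda_{j}$ and $\mu_{j}$ are the ordered singular values of $\rho_{\tau}$ and $\dot\rho_{t}$, the bar is the time average, and $\|\cdot\|$ is the Hilbert-Schmidt norm. For $s>1/2$ we use the second entry, which is the Mandelstam-Tamm type bound. We assume that $p_{t}$ is not constant on the interval.

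The coherence seen by the detector is $\mathcal{Q}=\sqrt{2}\,\|(1-\Pi)\Phi\rho\|$. By Eq.~(\ref{noise}), the last factor in Eq.~(\ref{zhang}) is $p_{\tau}|p_{\tau+\Delta\tau}-p_{\tau}|\mathcal{Q}^{2}/2$, and $\|\dot\rho_{t}\|=|\dot p_{t}|\mathcal{Q}/\sqrt{2}$. For a qubit, $\mu_{1}=\mu_{2}=|\dot p_{t}|\mathcal{Q}/2$. Hence
\begin{equation}
\TQ=\mathcal{Q}\,\mathcal{T}_{*},\qquad
\mathcal{T}_{*}=n_{s}\,p_{\tau}\Delta\tau\,\frac{|p_{\tau+\Delta\tau}-p_{\tau}|}{\int_{\tau}^{\tau+\Delta\tau}|\dot p_{t}|\,dt},
\label{qslt}
\end{equation}
with $n_{1/2}=1$ and $n_{s}=1/\sqrt{2}$ otherwise. We also use this formula when $\mathcal{Q}=0$.

A boost can tilt the spin as a whole relative to the $z$ axis. We therefore measure the coherence of the laboratory state from the preparations that the noise leaves stationary:
\begin{equation}
\mathcal{Z}=\{X:\Phi X\ \text{is diagonal}\},\qquad
\mathcal{Q}_{0}=\sqrt{2}\min_{X\in\mathcal{Z}}\|\rho-X\|,\qquad
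\TQ^{0}=\mathcal{Q}_{0}\mathcal{T}_{*}.
\label{reference}
\end{equation}
If $\Phi$ is a single rotation, then $\TQ=\TQ^{0}$. For a qubit with invertible $\Phi$, the states in $\mathcal{Z}$ form one axis of the Bloch ball, and a pure state at an angle $2\theta$ to this axis has $\mathcal{Q}_{0}=\sin2\theta$. If in addition $\mathbf{e}=\hat{\mathbf{x}}$ and $|f|^{2}$ is even in $q_{z}$, as in Ref.~\cite{Khan}, reflection symmetry makes this the $z$ axis. Then $\TQ^{0}$ is just the QSLT of the same state for a detector at rest.

To compare $\mathcal{Q}$ with $\mathcal{Q}_{0}$ we must control the spread of the vectors $u(\mathbf{q})$. With $\eta=1/C$ and $\nu=S/C$, so that $\eta^{2}+\nu^{2}=1$, the angle $\beta$ of Eq.~(\ref{kappa}) obeys
\begin{equation}
\cos\beta=\frac{1+\eta M}{M+\eta},\qquad \sin^{2}\beta=\frac{\nu^{2}(M^{2}-1)}{(M+\eta)^{2}}.
\label{beta}
\end{equation}
We show in three steps that $|\av{u}|\geq\cos\beta$ for every probability distribution of momenta with finite mean energy.

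The first step reduces the problem to a plane. The mass shell is a hyperbolic space \cite{Rhodes}, in which the Minkowski product of two four-momenta is the hyperbolic cosine of their distance. Thus $M^{2}$ is the mean hyperbolic cosine of the distance between two independent samples of the momentum. In the frame of rapidity $\alpha/2$, halfway between the laboratory and the detector, write the energy and the longitudinal momentum as
\[
CE-Sx=\cosh r\cosh\zeta,\qquad Cx-SE=\cosh r\sinh\zeta,
\]
where $|\mathbf{y}|=\sinh r$. If $\phi$ is the azimuth of $\mathbf{y}$, the metric and the angle $\vartheta$ are
\begin{equation}
dl^{2}=dr^{2}+\cosh^{2}r\,d\zeta^{2}+\sinh^{2}r\,d\phi^{2},\qquad
\tan\vartheta(r,\zeta)=\frac{S\sinh r}{C+\cosh r\cosh\zeta}.
\end{equation}
Differentiation gives
\[
\partial_{r}\vartheta=\frac{S(C\cosh r+\cosh\zeta)}{G},\qquad
\frac{\partial_{\zeta}\vartheta}{\cosh r}=-\frac{S\sinh r\sinh\zeta}{G},
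\]
where
\[
G=(C+\cosh r\cosh\zeta)^{2}+S^{2}\sinh^{2}r=(C\cosh r+\cosh\zeta)^{2}+\sinh^{2}r\sinh^{2}\zeta.
\]
For $r>0$ it follows that
\begin{equation}
|\nabla\vartheta|=\frac{S}{\sqrt{G}}=\frac{\sin\vartheta}{\sinh r}.
\label{gradient}
\end{equation}
The function $\vartheta(r,0)$ increases strictly from zero, and $0\leq\vartheta(r,\zeta)\leq\vartheta(r,0)$. There is therefore a unique $\tilde r\in[0,r]$ with $\vartheta(\tilde r,0)=\vartheta(r,\zeta)$. The continuous map $(r,\zeta,\phi)\mapsto(\tilde r,0,\phi)$ leaves $u$ unchanged. Applying Eq.~(\ref{gradient}) at a point and at its image gives $|\nabla\tilde r|=\sinh\tilde r/\sinh r\leq1$. Since $\tilde r$ does not depend on $\phi$,
\[
d\tilde r^{2}+\sinh^{2}\tilde r\,d\phi^{2}\leq dl^{2}.
\]
The map thus does not increase the distance between two points whose geodesic avoids the axis $r=0$. By continuity the same holds for all pairs. The image distribution has the same $\av{u}$, a finite mean energy, and an invariant mass of at most $M$. As $\beta$ increases with $M$, it suffices to treat distributions on the plane $\zeta=0$.

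The second step is an inequality for hyperbolic triangles. Let $\mathcal{E}$, $H$ and $\Gamma$ be the hyperbolic cosines of the sides of a possibly degenerate triangle, and let $M\geq1$. The law of cosines gives
\[
(\Gamma\mathcal{E}-H)^{2}\leq(\Gamma^{2}-1)(\mathcal{E}^{2}-1),\qquad
\mathcal{E}\leq\Gamma H+\sqrt{(\Gamma^{2}-1)(H^{2}-1)}\leq2\Gamma H-1.
\]
The numbers $\Gamma(\mathcal{E}-M)$ and $\Gamma M-H$ have the sum $\Gamma\mathcal{E}-H$, so
\[
(\mathcal{E}-M)(\Gamma M-H)\leq\frac{(\Gamma\mathcal{E}-H)^{2}}{4\Gamma}
\leq\frac{1}{2}(\Gamma^{2}-1)(\mathcal{E}-1)\,\frac{\mathcal{E}+1}{2\Gamma}.
\]
The last fraction is always at most $H$, and it is at most $M$ if $\mathcal{E}\leq M$. It is thus at most $\min\{M,H\}$ unless both $\mathcal{E}$ and $H$ exceed $M$. In that case the left side is at most $(\mathcal{E}-1)(\Gamma-1)M$, and $\Gamma-1\leq(\Gamma^{2}-1)/2$. In all cases, therefore,
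\begin{equation}
(\mathcal{E}-M)(\Gamma M-H)\leq\frac{1}{2}(\Gamma^{2}-1)(\mathcal{E}-1)\min\{M,H\}.
\label{triangle}
\end{equation}

The third step is to average over the plane $\zeta=0$. In the halfway frame its points are $(H,\mathbf{y})$ with $H=\sqrt{1+|\mathbf{y}|^{2}}$, and Eq.~(\ref{wigner}) becomes
\begin{equation}
u=\frac{(1+\eta H,\;\nu\mathbf{y})}{H+\eta}.
\label{uplane}
\end{equation}
Write $\av{(H,\mathbf{y})}=M(\Gamma,\mathbf{v})$, with $|\mathbf{v}|^{2}=\Gamma^{2}-1$. The energy in the rest frame of the wavepacket is $\mathcal{E}=\Gamma H-\mathbf{v}\cdot\mathbf{y}$, and $\av{\mathcal{E}}=M$. Eq.~(\ref{triangle}) applies to the triangle with vertices $(1,\mathbf{0})$, $(\Gamma,\mathbf{v})$ and $(H,\mathbf{y})$. Define
\[
b=(M+\eta\Gamma,\;\nu\mathbf{v}),\qquad A=\Gamma+\eta M,\qquad A_{0}=1+\eta M.
\]
Direct expansion gives the Euclidean products
\begin{equation}
b\cdot u=A-\nu^{2}\,\frac{\mathcal{E}-M}{H+\eta},\qquad |b|^{2}=A^{2}+\nu^{2}(M^{2}-1).
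\label{bu}
\end{equation}
Using first $\av{\mathcal{E}-M}=0$, and then Eq.~(\ref{triangle}) with $\min\{M,H\}/(H+\eta)\leq M/(M+\eta)$, we find
\begin{align}
I\equiv\av{\frac{\mathcal{E}-M}{H+\eta}}
&=\frac{1}{\Gamma M+\eta}\av{\frac{(\mathcal{E}-M)(\Gamma M-H)}{H+\eta}}\notag\\
&\leq\frac{(\Gamma^{2}-1)(M-1)M}{2(\Gamma M+\eta)(M+\eta)}
\leq\frac{\Gamma^{2}-1}{2\Gamma}\,\frac{M^{2}-1}{(M+\eta)^{2}}.
\end{align}
Moreover,
\[
\frac{A(\Gamma^{2}-1)}{\Gamma}=(\Gamma-1)\left[\Gamma+1+\eta M\left(1+\frac{1}{\Gamma}\right)\right]
\leq(\Gamma-1)(\Gamma+1+2\eta M)=A^{2}-A_{0}^{2}.
\]
Together these give $2A\nu^{2}I\leq(A^{2}-A_{0}^{2})\sin^{2}\beta$. By Eqs.~(\ref{bu}) and (\ref{beta}),
\[
(b\cdot\av{u})^{2}=(A-\nu^{2}I)^{2}\geq A^{2}-2A\nu^{2}I
\geq A^{2}\cos^{2}\beta+A_{0}^{2}\sin^{2}\beta=|b|^{2}\cos^{2}\beta.
\]
The Cauchy-Schwarz inequality now yields
\begin{equation}
|\av{u}|\;\geq\;\cos\beta=\frac{M+\cosh(\alpha/2)}{1+M\cosh(\alpha/2)}.
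\label{key}
\end{equation}

We next transfer Eq.~(\ref{key}) to the channel $\Phi$. Let $u_{*}=\av{u}/|\av{u}|$, let $U_{*}$ represent $D(u_{*})$, and let $\delta(\mathbf{q})\in[0,\pi]$ be the angle between $u$ and $u_{*}$. Then $\av{\cos\delta}\geq\cos\beta$. Since $\frac{1}{2}\tr[D(u_{*})^{\dagger}D(u)]=u_{*}\cdot u$, the operator $V=U_{*}^{\dagger}U$ is a rotation through $2\delta$. The unitary map $X\mapsto VXV^{\dagger}$ therefore has eigenvalues $e^{ij\delta}$ with $|j|\leq4s$. Their real parts are at least
\[
F(\cos\delta)=\cos\big(\min\{4s\delta,\pi\}\big).
\]
For $0<\delta<\pi/4s$ the derivative of $F$ is $4s\sin(4s\delta)/\sin\delta$. This is positive and decreases to zero as $\delta$ grows, because $t\cot t$ decreases on $(0,\pi)$. For larger $\delta$, $F$ is constant. Hence $F$ is nondecreasing and convex on $[-1,1]$, and Jensen's inequality gives
\[
\operatorname{Re}\tr\big[(U_{*}XU_{*}^{\dagger})^{\dagger}\,\Phi X\big]\geq\av{F(\cos\delta)}\|X\|^{2}\geq F(\cos\beta)\|X\|^{2}.
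\]
The left side is at most $\|X\|\,\|\Phi X\|$, and $\Phi$ is an average of isometries. For every operator $X$ we thus have
\begin{equation}
\kappa\|X\|\leq\|\Phi X\|\leq\|X\|,
\label{singular}
\end{equation}
with $\kappa$ as in Eq.~(\ref{kappa}).

Now $\mathcal{Q}/\sqrt{2}$ is the distance from $\Phi\rho$ to the diagonal matrices. For $X\in\mathcal{Z}$ it is at most $\|\Phi(\rho-X)\|\leq\|\rho-X\|$, so $\mathcal{Q}\leq\mathcal{Q}_{0}$. If $\kappa>0$, then $\Phi$ is invertible and every diagonal matrix has the form $\Phi X$ with $X\in\mathcal{Z}$. Eq.~(\ref{singular}) then gives $\mathcal{Q}\geq\kappa\mathcal{Q}_{0}$, which also holds trivially for $\kappa=0$. This proves the main result. \emph{For every spin, spin state, wavepacket of finite mean energy and velocity of the detector,}
\begin{equation}
\kappa\,\TQ^{0}\;\leq\;\TQ\;\leq\;\TQ^{0}.
\label{main}
\end{equation}

To see that the constants are optimal, take $\mathbf{e}=\hat{\mathbf{x}}$ and give equal weight to the two momenta
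\begin{equation}
\mathbf{q}_{\pm}=\left(M\sinh\frac{\alpha}{2},\;\pm\sqrt{M^{2}-1},\;0\right).
\label{extremal}
\end{equation}
Their mean four-momentum has invariant mass $M$. They lie on the plane $\zeta=0$ with $H=M$, so Eq.~(\ref{uplane}) gives $D=e^{\mp i\beta\sigma_{z}}$. Hence $\Phi$ multiplies the element $\rho_{jj'}$ by $\cos[2\beta(j-j')]$. If $4s\beta<\pi/2$, none of these factors vanishes, and $\mathcal{Z}$ consists of the diagonal matrices. The state $(|s\rangle+|{-s}\rangle)/\sqrt{2}$ then has $\mathcal{Q}=\kappa\mathcal{Q}_{0}$.

For normalizable states, apply this construction with any $M'\in(1,M)$ such that $4s\beta(\alpha,M')<\pi/2$, and replace the two points by narrow lobes of compact support. As the lobes shrink, the invariant mass, $\Phi$ and $\Phi^{-1}$ converge. So $\mathcal{Q}/\mathcal{Q}_{0}$ tends to $\cos[4s\beta(\alpha,M')]$, and the infimum of this over the allowed $M'$ is $\kappa$. A single narrow lobe gives a ratio tending to one. \emph{For every $s$, $\alpha$ and $M>1$, the numbers $\kappa$ and $1$ are therefore the exact infimum and supremum of $\TQ/\TQ^{0}$ over preparations of invariant mass at most $M$.}

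\section{Discussion}

We first consider what a smaller QSLT means. A bound built from a time-averaged speed need not follow the actual evolution time \cite{Mirkin}. The Euclidean bound of Ref.~\cite{Campaioli}, for example, equals $\Delta\tau$ for monotonic $p_{t}$ whenever $\mathcal{Q}\neq0$, and does not register the boost. The actual time $t_{\ell}$ needed to move a distance $\ell$ from $\rho_{\tau}$ is the smallest $\Delta\tau$ for which
\[
\|\rho_{\tau+\Delta\tau}-\rho_{\tau}\|=|p_{\tau+\Delta\tau}-p_{\tau}|\,\mathcal{Q}/\sqrt{2}\geq\ell,
\]
and it is infinite if there is none. Let $t_{\ell}^{0}$ be defined in the same way with $\mathcal{Q}_{0}$. For $\kappa>0$, Eq.~(\ref{main}) gives
\begin{equation}
t_{\ell}^{0}\leq t_{\ell}\leq t_{\ell/\kappa}^{0}.
\end{equation}
The decrease of the QSLT, which was read as a speed-up in Ref.~\cite{Khan}, is thus a slowing down. The speed $\|\dot\rho_{t}\|$ falls by the same factor as the QSLT, and $\kappa$ is the optimal lower bound on that factor.

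Next we consider the rapidity. Eq.~(\ref{beta}) gives $\cos\beta>1/M$ for all $\alpha$ when $M>1$. So $\Phi$ is invertible for every observer if $M\leq1/\cos(\pi/8s)$. From here on we take $s=1/2$, for which
\begin{equation}
\TQ\geq\left(\frac{2}{M^{2}}-1\right)\TQ^{0}
\end{equation}
in every inertial frame. By Eq.~(\ref{singular}), the Bloch vector of a pure state keeps a length of at least $\cos2\beta$. For $\beta\leq\pi/4$ the spin entropy created by the boost therefore satisfies
\begin{equation}
-\tr(\rho_{0}\ln\rho_{0})\leq-\cos^{2}\beta\,\ln\cos^{2}\beta-\sin^{2}\beta\,\ln\sin^{2}\beta.
\end{equation}
The wavepackets built on Eq.~(\ref{extremal}) approach equality. This is the exact supremum of the entropy that Ref.~\cite{Peres} computed to leading order for a narrow Gaussian.

We say that a boost \emph{erases} the polarization if it maps some pure spin state to the maximally mixed state. This requires $\kappa=0$, that is,
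\begin{equation}
\tanh\frac{\alpha}{4}\geq(\sqrt{2}-1)\sqrt{\frac{M+1}{M-1}},\qquad\text{and in particular}\quad M>\sqrt{2}.
\label{threshold}
\end{equation}
To locate the erasure, let $\mathsf{R}$ be the Bloch matrix of $\Phi$, which is the average Wigner rotation, and put $c(\alpha)=\av{\cos2\vartheta}$. A rotation moves no vector through more than its own angle, so
\begin{equation}
\mathbf{n}\cdot\mathsf{R}\mathbf{n}\geq c(\alpha)\qquad\text{for all unit vectors }\mathbf{n}.
\label{positive}
\end{equation}
If $|f|^{2}$ is even in $\mathbf{y}$, then $\mathsf{R}\mathbf{e}=c(\alpha)\mathbf{e}$. Eq.~(\ref{wigner}) gives $|\mathbf{y}|\cot\vartheta=(E+1)\coth(\alpha/2)-x$. For every wavepacket, $c(\alpha)$ therefore decreases continuously and strictly from $1$ to
\begin{equation}
c_{\infty}=\av{g},\qquad
g=\frac{(1+E-x)^{2}-|\mathbf{y}|^{2}}{(1+E-x)^{2}+|\mathbf{y}|^{2}}
=\frac{1-x}{E+1}+\frac{1}{(E+1)(E-x)}.
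\label{g}
\end{equation}
For a Gaussian at rest, this monotonicity and this limit appear in Ref.~\cite{Hance}. If the first inequality in Eq.~(\ref{threshold}) is strict, choose $M'<M$ with $\beta(\alpha,M')>\pi/4$. Narrow symmetric lobes at the corresponding momenta (\ref{extremal}) have $c(\alpha)<0$, so their polarization is erased at a smaller rapidity. The thresholds in Eq.~(\ref{threshold}) are thus sharp for normalizable states.

We now turn to the average momentum. Let $|f|^{2}$ be any function of $|\mathbf{q}-\mathbf{k}|$, with $K=|\mathbf{k}|$, and let $\psi$ be the angle between $\mathbf{k}$ and $\mathbf{e}$. Such a distribution is a mixture of uniform distributions on spheres of radius $R$ about $\mathbf{k}$. We denote their averages by $\av{\cdot}_{R}$. Eq.~(\ref{g}) can be written as
\begin{equation}
g=h+\frac{x^{2}}{E^{2}(E+1)(E-x)}\geq h,\qquad h=\frac{1}{E}-\frac{x(E-1)}{E^{2}}.
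\label{h}
\end{equation}
For $K=0$ we have $\av{h}_{R}>0$ at once. For $K>0$ define $a$, $d$ and $\epsilon$ by
\[
a\pm d=\sqrt{1+(R\pm K)^{2}},\qquad \epsilon=K^{2}-d^{2}.
\]
Then $ad=KR$ and $a^{2}+d^{2}=1+K^{2}+R^{2}$, which imply $(a^{2}-K^{2})\epsilon=K^{2}$. Since $a>K$, we have $\epsilon>0$.

On the sphere, the component $\xi$ of $\mathbf{q}$ along $\mathbf{k}$ is uniformly distributed on $[K-R,K+R]$, and
\[
\xi=K+\frac{E^{2}-a^{2}-d^{2}}{2K},\qquad \frac{d\xi}{2R}=\frac{E}{a}\,\frac{dE}{2d}.
\]
Averaging around $\mathbf{k}$ replaces $x$ in $h$ by $\xi\cos\psi$. The remaining integral over $a-d\leq E\leq a+d$ gives
\begin{equation}
a\av{h}_{R}=1-B\cos\psi,\qquad B=\frac{2K}{3}+\frac{\epsilon}{3K}-Y,
\label{B}
\end{equation}
where
\begin{equation}
Y=\frac{1}{2d}\int_{a-d}^{a+d}\frac{\xi}{E}\,dE=\frac{a-(a^{2}-d^{2})L+2\epsilon L}{2K},\qquad
L=\frac{1}{a}\sum_{j=0}^{\infty}\frac{(d/a)^{2j}}{2j+1}.
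\label{Y}
\end{equation}
Because $\xi<E$, we have $Y<1$ and so $B>-1$. The series gives $L\geq1/a$. It also gives $(a^{2}-d^{2})L\leq a-2d^{2}/(3a)$, as all higher terms of this product are negative. Hence
\[
Y\geq\frac{K^{2}+2\epsilon}{3Ka}.
\]
For $K\leq2$ we have
\[
(K^{2}+2\epsilon)^{2}-\epsilon^{2}a^{2}=K^{4}+3K^{2}\epsilon+(4-K^{2})\epsilon^{2}>0,
\]
so that $Y>\epsilon/(3K)$ and $B<2K/3$. If $K\leq3/2$, it follows that $|B|<1$, and $\av{g}_{R}>0$ for all $R$ and $\psi$. Then $c(\alpha)>c_{\infty}>0$, and Eq.~(\ref{positive}) gives our second result. \emph{If a wavepacket is isotropic about an average momentum $K\leq3/2$, no boost in any direction erases the polarization, whatever the radial profile and the width.}

Finally we consider the width, in the setting of Ref.~\cite{Khan}. There $\mathbf{e}=\hat{\mathbf{x}}$, $\mathbf{k}=K\mathbf{e}$, $|f|^{2}\propto\exp(-|\mathbf{q}-\mathbf{k}|^{2}/W^{2})$, and the spin state is $(\cos\theta,\sin\theta)$ with $0<\theta\leq\pi/4$. Eq.~(\ref{qslt}) reduces to the formula of that paper,
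\begin{equation}
\TQ=|c(\alpha)|\,\mathcal{T}_{*}\sin2\theta,
\label{gauss}
\end{equation}
in which $c$ is written as $1-4\chi$. By the monotonicity of $c$, a critical rapidity exists exactly when $c_{\infty}<0$.

As $R\to\infty$ at fixed $K$, we have $a/R\to1$ and $\epsilon\to0$, and Eq.~(\ref{Y}) with $d<K$ gives $Y\to0$. Also $0\leq g-h\leq2/(1+|\mathbf{y}|^{2})$. The average of this upper bound over the sphere is $2\operatorname{arsinh}R/(R\sqrt{1+R^{2}})$, which is $o(1/R)$. Thus $R\av{g}_{R}$ tends to $1-2K/3$, and it is bounded in $R$ because $|g|\leq1$. For the Gaussian, the distribution of $R/W$ does not depend on $W$, and $\av{W/R}=2/\sqrt{\pi}$. Dominated convergence gives
\begin{equation}
\lim_{W\to\infty}Wc_{\infty}=\frac{2}{\sqrt{\pi}}\left(1-\frac{2K}{3}\right).
\label{wide}
\end{equation}
For every $K>3/2$, sufficiently wide Gaussians therefore have a critical rapidity. The constant $3/2$ is optimal.

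At fixed $\mathbf{y}$, the quantity $E-x$ decreases strictly to zero as $x$ grows. By Eq.~(\ref{g}), $c_{\infty}$ then decreases continuously and strictly with $K$, toward the limit
\begin{equation}
\int_{0}^{\infty}e^{-t}\,\frac{1-W^{2}t}{1+W^{2}t}\,dt.
\end{equation}
This integral falls strictly from $1$ to $-1$ as $W$ grows, so it has a single zero $W_{0}$. For $W\leq W_{0}$ we have $c_{\infty}>0$ at every $K$, and we put $K_{c}(W)=\infty$. For $W>W_{0}$, $c_{\infty}$ vanishes at a single value $K_{c}(W)>3/2$. By Eq.~(\ref{wide}), $K_{c}(W)\to3/2$ as $W\to\infty$.

The dependence on rapidity is now completely classified. \emph{If $K\leq K_{c}(W)$, the QSLT is positive and strictly decreasing in $\alpha$. If $K>K_{c}(W)$, it decreases strictly to zero at a unique rapidity $\alpha_{c}$ and then increases strictly toward $|c_{\infty}|\mathcal{T}_{*}\sin2\theta$.} Neither $K_{c}$ nor $\alpha_{c}$ depends on the reservoir or on the initial time. Since $c_{\infty}\to1$ as $W\to0$, the QSLT at infinite rapidity vanishes at some width if and only if $K>3/2$. We do not prove that this width is unique.

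These statements account for the rapidity curves of Ref.~\cite{Khan}. The value $K=0.01$ lies below $3/2$, so the decrease is monotonic. For $K=100$ and $W=30$, consider the region $x\geq50$, $5\leq|\mathbf{y}|\leq50$. There $1+E-x\leq1+(1+|\mathbf{y}|^{2})/100<|\mathbf{y}|/\sqrt{3}$, so $g<-1/2$. The complement of the region has probability at most $2e^{-25/9}+1/36<1/3$. Hence $c_{\infty}<0$, and the minimum reported there as nonvanishing is an exact zero. At that rapidity the spin state is diagonal, and the noise leaves it unchanged.

\section{Conclusion}

We have obtained optimal bounds on the change of the QSLT of a dephasing spin under a Lorentz boost. They hold for any spin and any wavepacket of finite mean energy, and the constants depend only on the spin, the rapidity and the invariant mass of the mean four-momentum. For spin $1/2$, erasing the polarization requires an invariant mass above $\sqrt{2}\,m$. For isotropic wavepackets it also requires an average momentum above $3m/2$. Both thresholds are sharp. For Gaussian wavepackets moving along the boost, the critical rapidity is a unique zero of the QSLT at which the evolution stops.

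Our treatment assumes canonical spin and a laboratory state in which spin and momentum are uncorrelated. For $s>1/2$ it uses uniform dephasing and the Mandelstam-Tamm type bound. The inequalities (\ref{key}) and (\ref{singular}) do not involve the environment, so they can also be used with other noise models and other measures of distance.

\end{document}
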